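# One formula for the Khovanov spectrum: a short proof that its five constructions agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson, Lipshitz and Sarkar proved that five constructions of the Khovanov spectrum agree. We give a short proof. We regard a cube in the Burnside category as a finite category $E$ and compare each construction with one explicit homotopy colimit over $E^{\mathrm{op}}$. The comparisons rest on the contractibility of the slice categories of $E$, and use no obstruction theory. The formulas for disjoint unions, reduced connected sums and mirrors follow.

## 1. Introduction

Lipshitz and Sarkar [LS] refined Khovanov homology to a spectrum by applying the Cohen–Jones–Segal construction [CJS] to a flow category. Hu, Kriz and Kriz [HKK] gave another refinement, using the Elmendorf–Mandell $K$-theory machine [EM]. Lawson, Lipshitz and Sarkar introduced three more and proved that all five agree [LLS, Theorem 3].

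Theirs is the only proof I know; see [LLS2, LS2] for later accounts of the constructions. It subdivides permutohedra into cubes, puts a cell structure on a homotopy colimit, and matches attaching maps. It builds a coherent comparison map by induction, using the connectivity of spaces of disjoint and overlapping boxes. A further chain of five equivalences reaches $K$-theory.

Let $P=\{0,1\}^n$, with an arrow $u\to v$ when $u\ge v$. A cube in the Burnside category amounts to a finite category $E$ over $P$ in which factorizations lift uniquely (§2). We call $E$ a *Burnside cube*. Let $E(x,u)$ be the set of morphisms from $x$ to objects over $u$. Our model is the total cofiber

$$
X(E)=\operatorname*{tcof}_{u\in P}\ \operatorname*{hocolim}_{x\in E^{\mathrm{op}}}\ \prod_{E(x,u)}\mathbb S .
$$

**Theorem A.** *For every Burnside cube $E$, each of the following is equivalent to $X(E)$, whatever auxiliary choices are made in its definition:*

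1. *the $K$-theory realization [HKK], [LLS, §8];*
2. *the thickening realization [LLS, §4];*
3. *the little box realization [LLS, §5];*
4. *the cubical realization of the associated flow category [LLS, §3];*
5. *the Cohen–Jones–Segal realization of that flow category, with a framing pulled back from the cube [LS].*

**Theorem B** ([LLS, Theorem 3]). *The five Khovanov spectra of a link diagram are stably homotopy equivalent, in each quantum grading.*

**Theorem C** ([LLS, Theorems 1 and 2, and §10]). *Let $\mathcal X$ and $\widetilde{\mathcal X}$ be the unreduced and reduced Khovanov spectra. Then*

$$
\mathcal X(L_1\sqcup L_2)\simeq \mathcal X(L_1)\wedge\mathcal X(L_2),\qquad
\widetilde{\mathcal X}(L_1\sqcup L_2)\simeq \widetilde{\mathcal X}(L_1)\wedge\mathcal X(L_2),
$$

$$
\widetilde{\mathcal X}(L_1\# L_2)\simeq \widetilde{\mathcal X}(L_1)\wedge\widetilde{\mathcal X}(L_2),
$$

*and quantum gradings add. In the second formula the basepoint is on $L_1$; in the third the sum is taken at the basepoints. For the mirror $mL$, the spectrum $\mathcal X^j(mL)$ is Spanier–Whitehead dual to $\mathcal X^{-j}(L)$.*

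**What is new.** The contribution is the proof, which needs none of the steps listed above. For example, the comparison with box maps becomes a zigzag of four explicit, strictly natural maps, valid for boxes of any dimension. The proof uses no polyhedral structure on moduli spaces. It therefore also covers the original Morse-theoretic cube flow category of [LS], which [LLS, §3.4] replace by a permutohedral one without comparing the two. The mirror formula needs no cobordism maps.

**What is borrowed.** The model is a compressed form of the thickening of [LLS], and their idea of passing between wedges and products is essential here. So is their idea of factoring the Pontryagin–Thom collapse through that of the cube. The uniqueness implied by Proposition 3 also follows from the universal property of spans [Cr, Ha], which we do not use.

We take the five definitions as given and use no comparison result from [LLS]. We do not revisit their unreduced connected sum formula or their applications to slice genus.

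### Conventions

Spaces are compactly generated. Explicit spectra are symmetric spectra, and $\mathrm{Sp}$ is their $\infty$-category. We use these standard facts [BK, Lu, Vo].

- Homotopy colimits preserve objectwise equivalences and commute with each other. They are unchanged by restriction along a functor $f$ whose comma categories $y\downarrow f$ are contractible.
- The map from a finite wedge of spectra to the product is an equivalence. A homology isomorphism of well-pointed spaces is a stable equivalence.
- Continuous functors, and pseudofunctors between 2-categories with invertible 2-morphisms, define functors of $\infty$-categories.

Write $|u|=\sum u_i$. The total cofiber of a cube $D$ is

$$
\operatorname{tcof}D=\operatorname{cofiber}\bigl(\operatorname{hocolim}_{P\setminus 0}D\to\operatorname{hocolim}_PD\bigr).
$$

This is the iterated mapping cone. In [HKK, LLS] it is written as a homotopy colimit over an enlarged cube, with a point at each new vertex.

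A *resolution of $P$* is a topological category $M$ with the same objects, in which $M(u,u)$ is a point, $M(u,v)$ is a contractible finite complex for $u>v$, and the other morphism spaces are empty. Then $M\to P$ is an equivalence of $\infty$-categories. So continuous functors on $M$ are cubes, and a natural objectwise equivalence between them is an equivalence of cubes.

## 2. The model

A functor $p\colon E\to J$ has *unique lifting of factorizations* (ULF) if, whenever $p(c)=gf$, there is exactly one factorization $c=ba$ with $p(a)=f$ and $p(b)=g$. Comparing $c\circ1$ with $1\circ c$ shows that morphisms over identities are identities. We write $t(a)$ for the target of $a$.

Let $\mathcal B$ be the Burnside 2-category of finite sets, spans, and isomorphisms of spans. A ULF functor between finite categories gives a unital pseudofunctor $F\colon J\to\mathcal B$. The set $F(u)$ consists of the objects over $u$, and the span $F(f)$ consists of the morphisms over $f$. The ULF condition says exactly that composition

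$$
F(g)\times_{F(v)}F(f)\to F(gf)
$$

is bijective. Conversely, the structure bijections of a unital pseudofunctor define the composition in such a category $E$. This dictionary is classical; see [BN] for ULF functors.

From now on $p\colon E\to P$ is ULF, $E$ is finite, and $F\colon P\to\mathcal B$ is the corresponding pseudofunctor.

Fix $c\colon x'\to x$ in $E$ and $u\ge v$. Consider composable pairs $(a,b)$ with $a\in E(x,u)$ and $b$ over $u\to v$. By ULF,

$$
(a,b)\longmapsto bac\in E(x',v)\quad\text{is injective.}\tag{1}
$$

So there is a based map $E(x',v)_+\to E(x,u)_+$ sending $bac$ to $a$ and all other elements to the basepoint. These maps respect composition, because a morphism over $u\to v\to w$ factors uniquely over $v$.

For a spectrum $Y$ and a finite set $A$, the product $Y^A=\operatorname{Map}_*(A_+,Y)$ is contravariant in based maps of $A_+$. We obtain strict functors on $E^{\mathrm{op}}\times P$ and on $P$:

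$$
T(x,u)=\mathbb S^{E(x,u)},\qquad R(u)=\operatorname*{hocolim}_{x\in E^{\mathrm{op}}}T(x,u).
$$

Explicitly, $T$ copies coordinate $a$ into each coordinate $bac$ and puts the basepoint elsewhere. By definition $X(E)=\operatorname{tcof}R$.

**Lemma 1.** *For each object $y$, the space $\operatorname{hocolim}_{x\in E^{\mathrm{op}}}E(x,y)$ is contractible. Hence the target maps give an equivalence $\operatorname{hocolim}_xE(x,u)\to F(u)$.*

*Proof.* The space is the classifying space of the slice category $E_{/y}$, which has a terminal object. Now take the disjoint union over $y\in F(u)$. ∎

## 3. The $K$-theory realization

Call a functor $\Phi\colon\mathcal B\to\mathrm{Sp}$ *additive* if, for every finite set $A$, the spans $r_a=(A\leftarrow\{a\}\to1)$ induce an equivalence $\Phi(A)\to\prod_A\Phi(1)$. In particular $\Phi(\varnothing)=0$, so empty spans induce null maps.

Spans with bijective left leg form a subcategory of $\mathcal B$ equivalent to the category $\mathrm{Fin}$ of finite sets. Spans with injective right leg form one equivalent to $\mathrm{Fin}_*^{\mathrm{op}}$: the based map $f\colon A'_+\to A_+$ corresponds to $A\leftarrow f^{-1}(A)\hookrightarrow A'$. Spans of either kind have no nontrivial automorphisms.

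**Lemma 2.** *Let $\Phi$ be additive and $Y=\Phi(1)$. Then $\Phi(A)\simeq A_+\wedge Y$ naturally on $\mathrm{Fin}$, and $\Phi(A)\simeq Y^A$ naturally on $\mathrm{Fin}_*^{\mathrm{op}}$.*

*Proof.* Left Kan extension from the object $1$ gives a natural map $A_+\wedge Y\to\Phi(A)$ on $\mathrm{Fin}$. Its composite with $\Phi(A)\to\prod_AY$ is the identity matrix, so it is an equivalence.

Right Kan extension along the functor $\mathrm{pt}\to\mathrm{Fin}_*^{\mathrm{op}}$ that picks out $1_+$ gives a natural map $\Phi(A)\to Y^{A\sqcup\{*\}}$. Its components are the maps $\Phi(r_a)$ and, at $*$, a null map. The diagonal and extension by the basepoint give a natural splitting $Y\vee Y^A\simeq Y^{A\sqcup\{*\}}$. Projecting to $Y^A$ gives a natural map with components $\Phi(r_a)$, which is an equivalence. ∎

**Proposition 3.** *If $\Phi$ is additive and $\Phi(1)\simeq\mathbb S$, then $\Phi F\simeq R$ as cubes of spectra.*

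*Proof.* Let $I$ be $E^{\mathrm{op}}$ with a terminal object $\infty$ adjoined. Define $H\colon I\times E\to\mathrm{Fin}$ by $H(x,y)=E(x,y)$ and $H(\infty,y)=\mathrm{pt}$. The category of elements of $H$ is ULF over $I\times E$, which is ULF over $I\times P$. The composite is ULF, so it defines

$$
\widetilde F\colon I\times P\to\mathcal B,\qquad \widetilde F(x,u)=E(x,u),\qquad\widetilde F(\infty,-)=F.
$$

For fixed $u$, the diagram $\widetilde F(-,u)$ lies in $\mathrm{Fin}$ and is the cocone of Lemma 1. By Lemmas 1 and 2, the map of cubes $\operatorname{hocolim}_x\Phi\widetilde F(x,-)\to\Phi F$ is an equivalence.

The span over an arrow $(c,u\to v)$ of $E^{\mathrm{op}}\times P$ consists of the pairs $(a,b)$ in (1), with legs $a$ and $bac$. So the restriction of $\widetilde F$ to $E^{\mathrm{op}}\times P$ lies in $\mathrm{Fin}_*^{\mathrm{op}}$, and it is the diagram of §2. By Lemma 2, $\Phi\widetilde F\simeq T$ there. ∎

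**Proof of A(1).** Let $\mathsf{Sets}$ be a permutative model of finite sets and bijections. Matrix multiplication makes $A\mapsto\mathsf{Sets}^A$ a pseudofunctor from $\mathcal B$ to permutative categories [HKK, §2]. The machine $K$ is a simplicially enriched functor that preserves finite products [EM]. So $\Phi(A)=K(\mathsf{Sets}^A)$ is additive. Also $\Phi(1)\simeq\mathbb S$ by the Barratt–Priddy–Quillen theorem [Se]. The $K$-theory realization is, by definition, the total cofiber of a rectification of $\Phi F$. Apply Proposition 3. ∎

## 4. The thickening realization

Let $\operatorname{Tw}(E)$ be the category whose objects are the morphisms of $E$, and whose arrows $a\to a'$ are the factorizations $a=ca'd$. Taking targets is a functor $t\colon\operatorname{Tw}(E)\to E^{\mathrm{op}}$.

This functor is homotopy cofinal. Indeed, the objects of $y\downarrow t$ are pairs $(a,h)$ with $h\colon t(a)\to y$, and the natural zigzag

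$$
(a,h)\longleftarrow(ha,1_y)\longrightarrow(1_y,1_y)
$$

contracts this category.

The thickened cube of [LLS, §4.4] is the full subcategory $\widehat P\subset\operatorname{Tw}(P)\times P$ on the objects $(u\to v,w)$ with $v\ge w$. In our notation the thickened diagram is

$$
\widehat F(u\to v,w)=\bigvee_{a\in F(u\to v)}T(t(a),w).\tag{2}
$$

An arrow of $\operatorname{Tw}(P)$ determines a unique factorization $a=ca'd$. The summand $a$ is sent to the summand $a'$ by $T(c,w\to w')$. The thickening realization is the cofiber of the map to $\operatorname{hocolim}\widehat F$ from the homotopy colimit over the part where $w\neq0$.

**Proof of A(2).** Formula (2) defines a functor on all of $\operatorname{Tw}(P)\times P$. It is a point outside $\widehat P$, and no arrow leaves $\widehat P$. So this extension changes neither of the two homotopy colimits. For $Q=P$ or $Q=P\setminus0$ we have, compatibly,

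$$
\operatorname*{hocolim}_{\operatorname{Tw}(P)\times Q}\widehat F
\;\cong\;\operatorname*{hocolim}_{(a,w)\in\operatorname{Tw}(E)\times Q}T(t(a),w)
\;\simeq\;\operatorname*{hocolim}_QR .
$$

The first step is an isomorphism of bar constructions: by ULF, a chain in $\operatorname{Tw}(P)$ lifts uniquely once its first object is lifted. The second step is cofinality. Take cofibers. ∎

## 5. The little box realization

Let $G$ be the contractible group of affine maps of $\mathbb R^k$ with positive diagonal linear part. A *box* is the image of $[0,1]^k$ under an element of $G$. Let $M$ be a resolution of $P$, and put $\mathcal E=E\times_PM$. Its morphisms are pairs $\gamma=(b,m)$ lying over the same arrow of $P$.

A *box system* assigns a box $B_x$ to each object $x$. To each $\gamma\colon x\to y$ in $\mathcal E$ it assigns, continuously, an element $e_\gamma\in G$ with $e_\gamma(B_y)\subset B_x$. We require:

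- $e_1=1$ and $e_{\gamma'\gamma}=e_\gamma e_{\gamma'}$;
- for fixed $x$ and $m$, the sub-boxes $e_{(b,m)}(B_{t(b)})$ of $B_x$ have disjoint interiors.

Put $Z(x)=B_x/\partial B_x$. Let $Z(\gamma)$ send $e_\gamma(z)$ to $z$ for $z\in B_y$, and everything else to the basepoint. This is a continuous functor on $\mathcal E$. By disjointness the collapses for a fixed $m$ combine into one map, and by ULF they make

$$
D_e(u)=\bigvee_{x\in F(u)}Z(x)
$$

a continuous functor on $M$.

**Proposition 4.** *For every box system in $\mathbb R^k$, we have $\Sigma^\infty D_e\simeq\Sigma^kR$ as cubes of spectra.*

*Proof.* *Step 1: resolve.* Define a functor on $E^{\mathrm{op}}\times M$ by

$$
U(x,u)=\bigvee_{a\in E(x,u)}Z(t(a))=\bigvee_{y\in F(u)}E(x,y)_+\wedge Z(y).
$$

The arrow $(c,m)$ sends $(a,e_{(b,m)}z)$ to $(bac,z)$, and other points to the basepoint. The fold maps $U(x,u)\to D_e(u)$ are natural. By Lemma 1 they give an equivalence $\operatorname{hocolim}_xU(x,-)\to D_e$.

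*Step 2: pass to products.* For any continuous functor $Y$ from $\mathcal E$ to based spaces, put

$$
T_Y(x,u)=\prod_{a\in E(x,u)}\Sigma^\infty Y(t(a)).
$$

Let $(c,m)$ send $(z_a)$ to the tuple with $Y(b,m)z_a$ in position $bac$ and the basepoint elsewhere. This is well defined by (1), and is a functor on $E^{\mathrm{op}}\times M$ by ULF. The construction is natural in $Y$ and preserves objectwise homotopy equivalences.

The wedge-to-product equivalence $\Sigma^\infty U\to T_Z$ is strictly natural. The reason is that, for given $z$ and $m$, the point $Z(b,m)z$ differs from the basepoint for at most one $b$.

*Step 3: straighten the spheres.* Let $S^k=\mathbb R^k\cup\{\infty\}$. Define $Z'(x)=G_+\wedge S^k$, with $Z'(\gamma)(g,z)=(ge_\gamma,z)$. There are maps of functors on $\mathcal E$

$$
Z\longleftarrow Z'\longrightarrow S^k,\qquad [g^{-1}z]\leftarrow(g,z)\rightarrow z .
$$

Here $S^k$ denotes the constant functor, and $[\,\cdot\,]$ collapses the complement of the interior of $B_x$. The left map is natural because $(ge_\gamma)^{-1}z=e_\gamma^{-1}(g^{-1}z)$. Both maps are objectwise homotopy equivalences, because $G$ is contractible.

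Altogether we have natural equivalences of $M$-diagrams

$$
\Sigma^\infty D_e\leftarrow\operatorname*{hocolim}_x\Sigma^\infty U\to\operatorname*{hocolim}_xT_Z\leftarrow\operatorname*{hocolim}_xT_{Z'}\to\operatorname*{hocolim}_xT_{S^k}.
$$

The canonical equivalence $S^k\wedge T\to T_{S^k}$ identifies the last term with $\Sigma^kR$. ∎

**Proof of A(3).** A homotopy coherent cube in Vogt's sense [Vo] is a continuous functor on the following category $M$. The space $M(u,v)$ is glued from cubes $[0,1]^{r-1}$ indexed by chains $u=u_0>\dots>u_r=v$. Setting the $i$th coordinate to $1$ deletes $u_i$, and composition inserts a coordinate $0$. Moving all coordinates to $1$ contracts $M(u,v)$, so $M$ is a resolution.

A $k$-dimensional spatial refinement [LLS, §5.2] is a coherent family of labelled sub-boxes parametrized by these cubes, that is, a box system over $M$. The little box realization is $\Sigma^{-k}\Sigma^\infty\operatorname{tcof}D_e$. Apply Proposition 4. ∎

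## 6. The two flow category realizations

Now let $M$ be the cube flow category, in either version [LS, §4], [LLS, §3.4]. For $u>v$, the space $M(u,v)$ is a disk of dimension $|u|-|v|-1$, so $M$ is a resolution of $P$. In any flow category, the morphisms that factor through an object of a given intermediate degree form a boundary face of the morphism space, and each of them factors uniquely.

A *cubical flow category* is a flow category $\mathcal E$ with a functor $\pi\colon\mathcal E\to M$ that preserves degrees and is a face-preserving covering on morphism spaces. Coverings of disks are trivial, so $\mathcal E=E\times_PM$ with $E=\pi_0\mathcal E$. Factorizations of $c\in E$ over $u>v>w$ correspond to factorizations of the point $(c,m'm)$ through degree $|v|$, for any fixed $m\colon u\to v$ and $m'\colon v\to w$. There is exactly one of these, so $E$ is a Burnside cube. Conversely, $E\times_PM$ is the flow category associated with a Burnside cube $E$.

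### 6.1. Recognizing the total cofiber

In this section, an *$M$-diagram* is a continuous functor from $M$ to finite based complexes.

**Lemma 5.** *Let $\Lambda$ be a continuous functor from $M$-diagrams to based spaces, and let $N\ge 0$. Suppose that:*

(a) *$\Lambda$ has a natural filtration by cofibrations $*=\Lambda_{-1}\subset\dots\subset\Lambda_n=\Lambda$, with natural homeomorphisms*

$$
\Lambda_iD/\Lambda_{i-1}D\cong\bigvee_{|u|=i}S^{N+i}\wedge D(u);
$$

(b) *$\Lambda(M(u,-)_+)$ has zero reduced homology for $u\ne0$.*

*Then $\Lambda D$ is stably equivalent to $\Sigma^N\operatorname{tcof}D$.*

*Proof.* We use an Eilenberg–Watts argument. Put $W(u)=\Lambda(M(u,-)_+)$, a contravariant functor on $M$. A point $d\in D(u)$ defines a map $M(u,-)_+\to D$, and hence a map $W(u)\to\Lambda D$. These maps assemble to a map from the two-sided bar construction [Ma],

$$
\operatorname{Bar}(W,M,D)\to\Lambda D.
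$$

Filter $W$ and $\Lambda D$ using (a). On filtration quotients this map is a wedge of suspensions of the standard equivalences $\operatorname{Bar}(M(-,u)_+,M,D)\to D(u)$. So it is a homology isomorphism.

Let $\delta$ be the quotient functor of $W$ with $\delta(0)=W(0)=S^N$ and $\delta(u)=*$ for $u\neq0$. By (b), the map $W\to\delta$ is an objectwise homology isomorphism. It therefore induces a homology isomorphism from $\operatorname{Bar}(W,M,D)$ to

$$
\operatorname{Bar}(\delta,M,D)=S^N\wedge\bigl(\operatorname{hocolim}_MD\big/\operatorname{hocolim}_{M\setminus0}D\bigr).\qquad∎
$$

Both realizations use integers $d_0,\dots,d_{n-1}\ge0$ with sum $N$, a small $\epsilon$, a large $\rho$, and the boxes

$$
B_i=\prod_{l<i}[-\rho,\rho]^{d_l}\times\prod_{l\ge i}[-\epsilon,\epsilon]^{d_l}\subset\mathbb R^N.\tag{3}
$$

### 6.2. The cubical realization

A cubical neat embedding [LLS, §3.6] has the form $\gamma\mapsto(\kappa(\gamma),\pi(\gamma))$. For $\gamma$ over $u\to v$, the vector $\kappa(\gamma)$ lies in the blocks $|v|\le l<|u|$ of $\mathbb R^N$. The defining conditions give $\kappa(\gamma'\gamma)=\kappa(\gamma')+\kappa(\gamma)$, and say that the translations $e_\gamma(z)=z+\kappa(\gamma)$ form a box system with $B_x=B_{|p(x)|}$.

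Put $C_0=\{0\}$ and $C_u=[0,1]\times M(u,0)$ for $u\ne0$. This is a disk of dimension $|u|$. Its boundary consists of $\{1\}\times M(u,0)$ and the faces $C_v\times M(u,v)$ for $v<u$.

The cubical realization is the $N$-fold desuspension of a complex with one cell $C_u\times B_x$ for each $x\in F(u)$. For $\theta\in C_v$, the point $(\theta m,e_{(b,m)}z)$ is glued to $(\theta,z)$ in the cell of $t(b)$. The rest of the boundary goes to the basepoint.

**Proof of A(4).** Let $W(0)=S^0$, and let $W(u)$ be the cone $C_u/(\{1\}\times M(u,0))$ for $u\ne 0$. The complex just described is $\Lambda D_e$, where

$$
\Lambda D=\Bigl(\bigvee_uW(u)\wedge D(u)\Bigr)\Big/\bigl((\theta m,d)\sim(\theta,md)\bigr).
$$

Two distinct faces $C_v\times M(u,v)$ meet only in a common face of the form $C_w\times M(v,w)\times M(u,v)$. So $\Lambda D$ is built by attaching $C_{u+}\wedge D(u)$ along $(\partial C_u)_+\wedge D(u)$, in order of $|u|$. This gives condition (a) of Lemma 5 with shift $0$. By the Yoneda lemma, $\Lambda(M(u,-)_+)=W(u)$, which gives (b). Lemma 5 and Proposition 4 now give stable equivalences

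$$
\Lambda D_e\simeq\operatorname{tcof}D_e\simeq\Sigma^NX(E).\qquad∎
$$

### 6.3. The Cohen–Jones–Segal realization

We recall the construction in the form of [CJS, §5]; see also [LS2, §2].

A *CJS diagram* $V$ consists of finite based complexes $V_0,\dots,V_n$ and based maps $\zeta_{\mathbf t}\colon V_i\to V_j$ for $i>j$. These depend continuously on $\mathbf t=(t_{j+1},\dots,t_{i-1})\in[0,\rho]^{i-j-1}$. They are constant when some $t_l=\rho$, and they satisfy $\zeta_{(\mathbf t',0,\mathbf t)}=\zeta_{\mathbf t'}\zeta_{\mathbf t}$. The realization is

$$
|V|=\Bigl(\bigvee_i[0,\rho]^i_+\wedge V_i\Bigr)\Big/\sim,
$$

where $((\mathbf t',0,\mathbf t),z)\sim(\mathbf t',\zeta_{\mathbf t}z)$, and points with some $t_l=\rho$ go to the basepoint.

This space is filtered with quotients $\Sigma^iV_i$. Hence a map of CJS diagrams that is an objectwise homology isomorphism induces a stable equivalence. It follows that *the stable type of $|V|$ is constant along a path of structure maps $\zeta^s$*. Indeed, both ends include into the diagram $[0,1]_+\wedge V_i$ with maps $(s,z)\mapsto(s,\zeta^s_{\mathbf t}z)$.

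Let $\mathcal C$ be a flow category with degrees in $[0,n]$, and let $x,y$ have degrees $i>j$. A coherently framed neat immersion of $\mathcal C$ consists of framed neat immersions

$$
\iota\colon\mathcal C(x,y)\to\mathbb R^{d_j}\times\mathbb R_+\times\dots\times\mathbb R_+\times\mathbb R^{d_{i-1}},\qquad\iota(\gamma'\gamma)=(\iota\gamma',0,\iota\gamma),
$$

with the product framing on composites. Thicken $\iota$ along the framing, and take the identity in the other blocks of (3). For small $\epsilon$ and large $\rho$ this gives a *tube system*. By this we mean continuous maps

$$
\tau\colon\mathcal C(x,y)\times B_j\to[0,\rho)^{i-j-1}\times B_i
$$

with the following properties.

- They restrict to open maps when both boxes are replaced by their interiors.
- The coordinate $t_l$ of $\tau(\gamma,z)$ vanishes exactly when $\gamma$ factors through degree $l$.
- If $\tau(\gamma',z'')=(\mathbf t',z')$ and $\tau(\gamma,z')=(\mathbf t,z)$, then $\tau(\gamma'\gamma,z'')=((\mathbf t',0,\mathbf t),z)$.

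Call $\tau$ *embedded* if it is injective on $\coprod_{\deg y=j}\mathcal C(x,y)\times B_j$ for every $x$ and $j$. It then defines a CJS diagram with

$$
V(\tau)_i=\bigvee_{\deg x=i}B_i/\partial B_i.
$$

If $(\mathbf t,z)=\tau(\gamma,z')$, then $\zeta_{\mathbf t}$ sends $z$ in the summand of $x$ to $z'$ in the summand of $y$. All other points go to the basepoint. The first property gives continuity, and the other two give the composition law. The Cohen–Jones–Segal realization is $\Sigma^{-N}\Sigma^\infty|V(\tau)|$. As part of its construction, it is independent of the small $\epsilon$ and large $\rho$ [LS, §3].

For $\mathcal E$, the data are chosen as follows [LS, §§3, 5]. Take a coherently framed neat embedding of $M$ and pull it back to an immersion $\iota^0$ of $\mathcal E$. After enlarging the $d_l$, deform this through coherently framed neat immersions $\iota^s$ to an embedding $\iota^1$. Let $\sigma$ be the tube system of $M$ and $\tau^s$ that of $\iota^s$. Then $\sigma$ and $\tau^1$ are embedded, and $\tau^0(\gamma,z)=\sigma(\pi\gamma,z)$.

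**Proof of A(5).** We must show that $|V(\tau^1)|\simeq\Sigma^NX(E)$ stably.

*Step 1: move the deformation into new coordinates.* Regard each factor $\mathbb R_+$ as a subset of $\mathbb R$, and set

$$
\kappa(\gamma)=(0,\iota^1\gamma)\in\prod_{l=j}^{i-1}\mathbb R^{1+d_l}\subset\prod_{l=0}^{n-1}\mathbb R^{1+d_l}=\mathbb R^k .
$$

Then $\kappa(\gamma'\gamma)=\kappa(\gamma')+\kappa(\gamma)$, and $\kappa$ embeds each compact space $\coprod_{\deg y=j}\mathcal E(x,y)$. By the inverse function theorem and compactness, the maps $\tau^s$ are uniformly locally injective once $\epsilon$ is small. That is, there is $\eta>0$ such that, for $\gamma,\gamma'$ in this space and all $s$,

$$
\tau^s(\gamma,z)=\tau^s(\gamma',z')\ \text{ and }\ \|\kappa\gamma-\kappa\gamma'\|_\infty\le\eta\quad\Longrightarrow\quad(\gamma,z)=(\gamma',z').\tag{4}
$$

Define boxes $B_i'\subset\mathbb R^k$ as in (3), with block dimensions $1+d_l$, small radius $\eta/2$, and large radius greater than $\eta/2+\max\|\kappa\|_\infty$. For $s,\lambda\in[0,1]$, the formula

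$$
\tau^{s,\lambda}(\gamma,z,\xi)=\bigl(\tau^s(\gamma,z),\ \xi+\lambda\kappa(\gamma)\bigr)
$$

defines a tube system with boxes $B_i\times B_i'$. It is embedded when $s=1$, and by (4) also when $\lambda=1$. Moving along these two edges of the parameter square gives a stable equivalence $|V(\tau^{1,0})|\simeq|V(\tau^{0,1})|$.

Collapsing $B_i'$ onto $B_0'/\partial B_0'$ gives an objectwise equivalence $V(\tau^{1,0})\to V(\tau^1)\wedge S^k$. Therefore

$$
\Sigma^k|V(\tau^1)|\simeq|V(\tau^{0,1})|.\tag{5}
$$

*Step 2: recognize the result.* The system $\tau^{0,1}$ is embedded, while $\tau^0$ does not distinguish $(b,m)$ from $(b',m)$. So the translations $e_\gamma(\xi)=\xi+\kappa(\gamma)$ form a box system with boxes $B_i'$.

For any $M$-diagram $D$, define a CJS diagram $\Theta D$ by

$$
(\Theta D)_i=\bigvee_{|u|=i}(B_i/\partial B_i)\wedge D(u),\qquad
\zeta_{\mathbf t}(z,d)=\begin{cases}(z',md)&\text{if }(\mathbf t,z)=\sigma(m,z'),\\ *&\text{otherwise,}\end{cases}
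$$

where $d\in D(u)$ and $m$ has source $u$. The formulas show that $V(\tau^{0,1})=\Theta D_e$.

The functor $\Lambda D=|\Theta D|$ satisfies condition (a) of Lemma 5. To check (b), we may replace $M(u,-)_+$ by the objectwise equivalent diagram $P(u,-)_+$. The space $\Lambda(P(u,-)_+)$ has one cell of dimension $N+|v|$ for each $v\le u$. Its incidence numbers are $\pm1$ along edges of the cube, since the moduli space of an edge is a point, and are $0$ otherwise. Choose $l$ with $u_l=1$. Splitting the cells according to $v_l$ exhibits the cellular complex as the cone of an isomorphism. This proves (b).

By (5), Lemma 5 and Proposition 4, we have stable equivalences

$$
\Sigma^k|V(\tau^1)|\simeq\Sigma^N\operatorname{tcof}D_e\simeq\Sigma^{N+k}X(E).
$$

This completes the proof of Theorem A. ∎

## 7. The Khovanov cube

The spectrum of [HKK] is built from one Burnside cube. The other four are built from the Khovanov flow category of [LS], or from its Burnside cube $E(L)$. It remains to identify the two cubes. This is the same local check as in [LLS, §8.1].

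Consider a square $u>v,v'>w$ in $P$. Having the same composite in $E$ defines a bijection between edge paths over $u>v>w$ and edge paths over $u>v'>w$. Call it the *matching* of the square.

**Lemma 6.** *A Burnside cube is determined by its objects, its morphisms over edges, and its matchings.*

*Proof.* By ULF, each morphism over $u\to w$ factors uniquely along each maximal chain from $u$ to $w$. Any two such chains are connected by swaps across squares, and these swaps lift by the matchings. So the edges generate $E$, and the matchings are a complete set of relations. ∎

**Proof of Theorem B.** In both cubes, the objects over $u$ are the labellings by $\pm$ of the circles of the resolution $L_u$. Over an edge there is one morphism $x\to y$ if $x$ occurs in the Khovanov differential of $y$, and none otherwise.

Over a square, the number of edge paths through $v$ with given ends is a matrix entry of the map of a two-saddle cobordism. Genus zero components contribute only $0$ or $1$. So the matching is forced unless the saddles form a genus one component $\Sigma$, which acts by $x_+\mapsto2x_-$.

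This is the *ladybug* case. A circle of $L_w$, labelled $+$, carries two surgery arcs with linked endpoints, which cut it into four segments. Each surgery splits the circle in two, and an edge path is specified by which of the two new circles is labelled $+$. So we must compare two rules for matching the circles at $v$ with those at $v'$.

- **Lipshitz–Sarkar** [LS, §5.4]. Two of the four segments are reached by following an arc and turning right. Match circles that share one of these segments.
- **Hu–Kriz–Kriz** (in the conventions of [LLS, §8.1]). The checkerboard colouring makes one side of $\Sigma\subset S^2\times[0,1]$ black. Orient $\Sigma$ and the circles as boundaries of black regions. Let $v$ be obtained by surgery on the black arc. Match $C$ at $v$ with $C'$ at $v'$ when $C'\cdot C=1$ in $\Sigma$.

The second rule restates their definition, in which the composite of an edge path is a generator of the first homology of the black side. That generator is $[C']$ for a path through $v'$. For a path through $v$ it is the class of a curve whose intersection number with $C$ is $1$.

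Both rules are invariant under orientation-preserving diffeomorphisms of $S^2$. So assume that the circle is the unit circle, black inside. Assume also that the black arc is the horizontal diameter and that the white arc joins the angles $\pm\pi/2$. Then $\Sigma$ is an annulus with two bands attached along its top edge. Angle and height $(\theta,h)$ are oriented coordinates on the annulus, where $h$ increases from $w$ towards $u$.

Let $C$ run along $-\pi\le\theta\le0$ at height $1/3$ and then through the first band. Let $C'$ run along $-\pi/2\le\theta\le\pi/2$ at height $2/3$ and then through the second band. They meet only at $(0,2/3)$. There $C'$ has direction $\partial_\theta$ and $C$ has direction $\partial_h$, so $C'\cdot C=1$.

These two circles share the segment $-\pi/2\le\theta\le0$. It is reached by moving east along the diameter and turning right. So the two rules agree on one pair, and hence on both.

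By Lemma 6 the two cubes are isomorphic. Each is the disjoint union of its parts $E^j(L)$ in the quantum gradings $j$. Let $n_-$ be the number of negative crossings. By Theorem A, all five spectra in grading $j$ are equivalent to $\Sigma^{-n_-}X(E^j(L))$. ∎

## 8. Products and mirrors

Regard $E^{\mathrm{op}}$ as a Burnside cube using $u\mapsto\bar u=(1-u_i)_i$. Write $Y^\vee$ for the Spanier–Whitehead dual of $Y$.

**Proposition 7.** *There are equivalences*

$$
X(E\sqcup E')\simeq X(E)\vee X(E'),\qquad X(E\times E')\simeq X(E)\wedge X(E'),\qquad X(E^{\mathrm{op}})\simeq\Sigma^nX(E)^\vee .
$$

*In the first, both categories lie over the same cube. In the second, $E\times E'$ lies over the product of the cubes.*

*Proof.* The first is immediate from the definition.

For the second, the equivalence $\mathbb S^A\wedge\mathbb S^{A'}\to\mathbb S^{A\times A'}$ is natural in based maps. It identifies the functor $T$ of $E\times E'$ with the smash product of those of $E$ and $E'$. Smash products commute with homotopy colimits and cofibers in each variable.

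For the third, take any additive $\Phi$ with $\Phi(1)\simeq\mathbb S$, such as that of §3. Transposing spans and dualizing spectra gives a functor $\Phi'(A)=\Phi(A)^\vee$ on $\mathcal B$. It is additive by the first half of Lemma 2. Proposition 3, applied to $(\Phi',E^{\mathrm{op}})$ and to $(\Phi,E)$, identifies the cube $R$ of $E^{\mathrm{op}}$ with $u\mapsto R_E(\bar u)^\vee$. Its total cofiber is dual to the total fiber of $R_E$, which is $\Sigma^{-n}X(E)$. ∎

**Proof of Theorem C.** The reduced cube $\widetilde E(L)$ is the full subcategory of $E(L)$ in which the marked circle is labelled $-$. We claim that

$$
E(L_1\sqcup L_2)\cong E(L_1)\times E(L_2),\qquad
\widetilde E(L_1\sqcup L_2)\cong\widetilde E(L_1)\times E(L_2),
$$

$$
\widetilde E(L_1\#L_2)\cong\widetilde E(L_1)\times\widetilde E(L_2).
$$

Juxtaposing labellings, and joining the marked circles in the third case, identifies objects and edges. In the third case, the marked circle on either side can only absorb a circle labelled $+$ or split off a circle labelled $-$.

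A matching that is not forced comes from a ladybug on a circle labelled $+$. This circle is not a marked circle, so it lies with both its arcs in a single $L_i$. The same rule therefore applies on both sides, and Lemma 6 proves the claim. Quantum gradings and the numbers $n_-$ add, so Proposition 7 gives the three product formulas.

Represent $mL$ by reflecting the diagram in a great circle of $S^2$. Its resolution at $\bar u$ is the reflection of $L_u$. Exchanging the labels $\pm$ transposes the merge and split maps and negates the quantum grading. This identifies the objects and edges of $E^j(mL)$ with those of $E^{-j}(L)^{\mathrm{op}}$.

At a crossing, the two ends reached by turning right from the surgery arc are the ends of one strand. Whether this is the overstrand or the understrand is the same at every crossing of every diagram, since all crossings are locally related by rotation. Reflection preserves over and under, so it preserves the distinguished segments of a ladybug. By Lemma 6, $E^j(mL)\cong E^{-j}(L)^{\mathrm{op}}$.

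Since $mL$ has $n-n_-$ negative crossings, Proposition 7 gives

$$
\mathcal X^j(mL)\simeq\Sigma^{n_--n}\,\Sigma^nX(E^{-j}(L))^\vee\simeq\mathcal X^{-j}(L)^\vee.\qquad∎
$$
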